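# Critical exponent and large-spin Hagedorn temperature of the $\mathcal U_q(\mathfrak{su}_2)$ $S$-matrix theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal factorized $S$-matrices for a spin-$s$ multiplet of $\mathcal U_q(\mathfrak{su}_2)$ are known numerically to have a Hagedorn singularity. Starting from their thermodynamic Bethe ansatz, we prove that the singularity occurs precisely for $s\ge 3/2$ and that its exponent is exactly $1/2$. This holds for every coupling $\gamma=1/N$ and at the $\mathfrak{su}_2$ point, where there are infinitely many equations. We then solve the large-spin limit. We obtain the critical temperature in closed form, uniformly in the coupling, and show that the rescaled free energy tends to the Lambert function. At the $\mathfrak{su}_2$ point the magnons form a hyperbolic cone, and a single integral equation fixes the critical scale up to $O(\log s/s)$.

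## 1 Introduction

A factorized $S$-matrix in two dimensions fixes the thermodynamics of its particles through the thermodynamic Bethe ansatz (TBA) [1]. In the familiar integrable field theories the TBA can be followed to infinite temperature, where it gives the ultraviolet central charge. The axioms of scattering theory do not guarantee this. The $T\bar T$ deformation [2,3] and other deformations by CDD factors [4,5,6] give free energies that end at a finite, Hagedorn, temperature.

Ahn, Franzini and Ravanini [7] found the same behavior without CDD factors. They constructed the minimal $S$-matrix for a spin-$s$ multiplet with $q=e^{2\pi i\gamma}$, and derived its TBA for $\gamma=1/N$ with integer $N\ge 2s+1$. Their numerical solutions, for $3/2\le s\le3$ and $N\le15$, stop at a value $r_*$ of $r=\mathsf m/T$, with fitted exponents near $0.5$. The data suggest that $r_*$ stays positive as $N\to\infty$, where the $S$-matrix becomes the $\mathfrak{su}_2$-invariant one of [8]. They left open an analytic treatment of the singularity and the limit $s\to\infty$.

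The available analytic results concern other systems. Hilfiker and Runkel [9] proved existence and uniqueness for graphs of spectral radius below 2, which excludes the present ones. For one particle with CDD factors, refs. [5,6] relate a second branch of solutions to the integral of the kernel exceeding 1. For those models Sailis, Castro-Alvaredo and Negro [10] recently argued, under assumptions on the critical point, that it is a square-root branch point. None of these works treats magnons in the singular regime.

In this paper we take the TBA of [7] as given and prove three results. We write $K=2s+1$, allow $K\le N\le\infty$, and denote the vacuum energy by $E(r)$.

First, for $s\ge3/2$ there is an $r_*(s,N)>0$ such that real solutions exist if and only if $r\ge r_*$. The energy is analytic for $r>r_*$ and has a convergent expansion
$$E(r)=c_0+b\,(r-r_*)^{1/2}+c_1(r-r_*)+\cdots,\qquad b>0. \tag{1.1}$$
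Moreover $r_*(s,N)=r_*(s,\infty)+O(N^{-2})$ at fixed $s$. For $s=1/2$ and $s=1$, real solutions exist for all $r>0$.

Second, let $\ell=\log\frac{KN}{N-2s}$. As $s\to\infty$, uniformly in $N$,
$$r_*=\log K+\log\ell-\tfrac12\log\log K+1-\tfrac12\log(2\pi^3)+O\big((\log K)^{-1/2}\big), \tag{1.2}$$
$$\frac{\ell}{\pi\mathsf m}\,E(r_*+\xi)\longrightarrow \mathcal W\big(-e^{-1-\xi}\big),\qquad \xi\ge0, \tag{1.3}$$
where $\mathcal W$ is the principal branch of the Lambert function.

Third, at the $\mathfrak{su}_2$ point all the logarithmic corrections to (1.2) are contained in one explicit integral equation, (4.8) below.

Several of our tools are classical. Minimal solutions and turning points of convex positive equations are treated in [11,12]. The linearized magnon equations were solved by Takahashi [13], and were used at large spin for the Kondo problem in [14]. The Liouville equation is a known continuum limit of the Y-system [15], and its conical solutions are well known [16]. What we add is a control of the full non-linear magnon system that is uniform in $s$ and $N$.

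In section 2 we eliminate the magnons. Section 3 proves the first result and section 4 the other two. We conclude in section 5. Appendix A computes the kernels, appendix B solves the toy model of [7] for every spin, and appendix C bounds the error of the continuum limit.

## 2 Thermodynamic Bethe ansatz

### 2.1 The equations

The TBA equations and the energy are [7]
$$\epsilon_n=\delta_{n0}\,r\cosh\theta-\sum_m\mathbb I_{nm}\,p\star L_m,\qquad L_m=\log(1+e^{-\epsilon_m}),\qquad p(\theta)=\frac1{2\pi\cosh\theta}, \tag{2.1}$$
$$E=-\frac{\mathsf m}{2\pi}\int\cosh\theta\,L_0(\theta)\,d\theta .$$
Here $\mathbb I$ is the incidence matrix of the following graph. The magnon nodes $1,\dots,N-2$ form a chain, and the nodes $N-1$ and $N$ are both joined to $N-2$. The massive node $0$ is joined to the node $2s$, and also to $N$ when $2s=N-1$.

By a real solution we mean one in which $\epsilon_0-r\cosh\theta$ and each magnonic $\epsilon_n$ are real, bounded and continuous. For $N=\infty$ the magnons form a half-line, and we add the zero-field condition $\sup_\theta|\epsilon_n|=o(n)$.

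We abbreviate $h=L_0$, $M=\int h\,d\theta$ and $Pf=p\star f$. Our Fourier transform is $\hat f(a)=\int e^{2ia\theta/\pi}f\,d\theta$, so that $\hat p=1/(2\cosh a)$. Positive constants $c,C$ are independent of $s$, $N$ and $h$ unless they carry such a subscript, and $f\asymp g$ means $cg\le f\le Cg$.

### 2.2 Elimination of the magnons

The nodes $N-1$ and $N$ obey the same equation, so we merge them. Label the magnons by $y=n+1$ and set
$$L_{y-1}=2\log y+w_y\quad(2\le y<N),\qquad L_{N-1}+L_N=2\log N+w_N,\qquad w_1=w_{N+1}=0 .$$
Let $\mu_y=1$ and $V_y=1/(y^2-1)$ for $y<N$, and let $\mu_N=1/2$ and $V_N=1/(N-1)$. The magnon equations become
$$w_y+U_y(w_y)=(\Pi w)_y+(Jh)_y,\qquad 2\le y\le N, \tag{2.2}$$
where
$$U_y(w)=\frac1{\mu_y}\log\big[1+V_y(1-e^{-\mu_yw})\big],\qquad (\Pi w)_y=\frac{P(w_{y-1}+w_{y+1})}{\mu_y},\qquad (Jh)_y=\frac{\delta_{yK}}{\mu_y}Ph .$$
The functions $U_y$ are increasing and concave, and for $w\ge0$
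$$U_y'(w)\ge\tfrac12e^{-w}V_y,\qquad 0\le V_yw-U_y(w)\le V_yw^2 . \tag{2.3}$$
The remaining equation is
$$h=F_r(h)\equiv\log\big(1+Ke^{-r\cosh\theta+W[h]}\big),\qquad W[h]=Pw_K. \tag{2.4}$$

For each bounded $h\ge0$, eq. (2.2) has at most one solution. Indeed, the sup-norm distances $d_y$ between two solutions obey $d_1=0$ and $2d_y\le d_{y-1}+d_{y+1}$. They also obey $d_N\le d_{N-1}$, or $d_y=o(y)$ if $N=\infty$. Such a convex sequence vanishes.

To construct the solution, iterate $w\mapsto(1+U)^{-1}(\Pi w+Jh)$ from $w=0$. The iterates increase and stay below $\|h\|_\infty(\min(y,K)-1)$, so they converge to a bounded solution $w\ge0$. Every iterate is increasing and convex in $h$. Hence **$W$ is increasing and convex**.

If $h$ is even and decreasing in $|\theta|$, so is $W[h]$, because convolution with $p$ preserves this property. By uniqueness and dominated convergence, $W$ commutes with bounded increasing limits.

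We also need smoothness. The operator $\Pi$ describes a random walk in which $y$ changes by $\pm1$ and $\theta$ jumps with density $2p$. The walk is killed at $y=1$ and reflected at $y=N$. For a bounded potential $v_y(\theta)\ge0$ put
$$\mathcal R_v=\sum_{j\ge0}\big[(1+v)^{-1}\Pi\big]^j(1+v)^{-1}.$$
This operator preserves positivity and decreases with $v$. Induction on the partial sums gives $\mathcal R_vv\le1$ and $\mathcal R_vJ1\le K-1$. If $\mathcal R_v|g|$ is bounded, then $\mathcal R_vg$ is the only bounded solution of $(1+v-\Pi)e=g$, by the convexity argument above.

Take $v=U'(w)$. By (2.3) we have $v\ge c_{h,s}V$, so $\mathcal R_vV$ is bounded. Under $h\to h+g$, the change $e$ of $w$ obeys
$$e=\mathcal R_v\big[Jg-\big(U(w+e)-U(w)-ve\big)\big].$$
The inner bracket is $V_y$ times an analytic function of order $e_y^2$, uniformly in $y$. The implicit function theorem therefore shows that **$W$ is real analytic in the sup norm**, also for $N=\infty$. Its derivative is
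$$W'[h]\,g=P(\mathcal R_vJg)_K .$$
This operator has a strictly positive kernel. The kernel is symmetric because $\Pi$ is symmetric with respect to the weights $\mu_y$.

### 2.3 The two-body kernel

For $v=V$ and $v=0$ the resolvents commute with translations in $\theta$. Define
$$G_{yy'}\star{}=(\mathcal R_V)_{yy'}\,\mu_{y'}^{-1}P,\qquad G^0_{yy'}\star{}=(\mathcal R_0)_{yy'}\,\mu_{y'}^{-1}P,$$
$$\mathcal K=p\star G_{KK},\qquad \mathcal K^0=p\star G^0_{KK},\qquad\Lambda=\mathcal K(0).$$
The functions $G$ and $G^0$ are symmetric in $y,y'$. They are sums of convolution powers of $p$ with non-negative coefficients, hence even and decreasing in $|\theta|$. Also $0\le G\le G^0$ and $0\le\hat G\le\hat G^0$. The kernel of $W'[h]$ is at most $\mathcal K^0(\theta-\theta')$.

Let $y_<$ and $y_>$ be the smaller and the larger of $y$ and $K$. Appendix A gives
$$\|G^0_{yK}\|_2\le C\frac{y_<}{y_>^{1/2}},\qquad\|G^0_{yK}\|_3\le C\frac{y_<}{y_>^{2/3}},\qquad\|G^0_{yK}\|_\infty\le C\frac{y_<}{y_>-y_<}, \tag{2.5}$$
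$$\hat{\mathcal K}^0(a)\ge\frac{e^{-2sa}\sinh 2sa}{\sinh2a}\quad(a>0), \tag{2.6}$$
$$2\pi^2\Lambda=\ell+O(1),\qquad0\le\Lambda-\mathcal K(\theta)\le C\theta^2 . \tag{2.7}$$

Eq. (2.2) can be written as $w=\mathcal R_V[Jh+Vw-U(w)]$, so
$$W[h]-\mathcal K\star h=\sum_y\mu_y\,G_{Ky}\star\big(V_yw_y-U_y(w_y)\big).$$
Since $U(w)\ge0$, we have $w_y\le G^0_{yK}\star h$. By (2.3) and Hölder's inequality, the sum lies between $0$ and $M^2\sum_yV_y\|G^0_{yK}\|_3^3$. By (2.5) the last sum is at most $C\sum_yV_y\,y_<^3/y_>^2$, which is bounded independently of $K$ and $N$. Therefore
$$\mathcal K\star h\le W[h]\le\mathcal K\star h+C_0M^2 \tag{2.8}$$
with an absolute constant $C_0$.

## 3 Hagedorn singularity

### 3.1 The critical scale

The map $F_r(h)$ is increasing in $h$, decreasing in $r$, and jointly convex. Call a bounded $h\ge0$ a supersolution if $h\ge F_r(h)$. If one exists, the iterates $F_r^j(0)$ increase to a solution $h_r$ that lies below every supersolution.

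This minimal solution is even and decreasing in $|\theta|$. At each $\theta$ it is decreasing and convex in $r$. It is the physical solution, and $E(r)$ always refers to it. In particular it is the limit of the iteration used in [7], which also increases from below.

Let $r_*$ be the infimum of the $r>0$ that admit a supersolution. Appendix B constructs constant supersolutions whenever $e^{-r}\le\sinh^2\eta/\cosh^2s\eta$ for some $\eta>0$. For $s\le1$ this covers every $r>0$. For $s\ge3/2$ it gives
$$r_*\le-\log\max_{\eta>0}\frac{\sinh^2\eta}{\cosh^2s\eta}. \tag{3.1}$$

Now let $s\ge3/2$ and consider any real solution. Put $\tilde L_y=2\log y+w_y\ge0$ and $X=P\tilde L_K=\log K+W[h]$. The inequality $L_n\ge-\epsilon_n$ gives $\tilde L\ge\Pi\tilde L+Jh$ for the magnons. Iterating it, and using the same inequality at the massive node, we find
$$X\ge\mathcal K^0\star h,\qquad h\ge X-r\cosh\theta. \tag{3.2}$$

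The right side of (2.6) tends to $s$ as $a\to0$. Since $s>1$, we can fix $a>0$ at which it has a value $\lambda>1$. Put $\omega=2a/\pi$. Let $\chi(\theta)=\cos\omega\theta$ for $|\theta|\le\pi/2\omega$, and $\chi=0$ elsewhere. Then
$$\mathcal K^0\star\chi\ge\lambda\chi .$$
To see this, take $\theta$ in the support of $\chi$ and compare with $\mathcal K^0\star\cos\omega\theta=\hat{\mathcal K}^0(a)\cos\omega\theta$. On each side, the omitted half-periods of the cosine contribute an alternating series with decreasing terms and a negative first term. Omitting them can only increase the convolution.

Integrating (3.2) against $\chi$ gives
$$(\lambda-1)\int\chi X\,d\theta\le\lambda\,r\int\chi\cosh\theta\,d\theta. \tag{3.3}$$
Since $X\ge\log K$, it follows that $r_*\ge c_s>0$.

Eq. (3.3) also bounds the solution. From $p(\theta-\theta')\ge e^{-|\theta|}p(\theta')$ we get $X(\theta)\ge e^{-|\theta|}X(0)$, hence $X(0)\le C_sr$. For the minimal solution $X$ is largest at $0$, so
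$$h_r(\theta)\le e^{\,r(C_s-\cosh\theta)}. \tag{3.4}$$
The constants $c_s$ and $C_s$ do not depend on $N$.

As $r\downarrow r_*$, the functions $h_r$ therefore increase to a solution $h_*$, which is the minimal one at $r_*$. Thus real solutions exist exactly for $r\ge r_*$. Convexity in $r$, the bound (3.4) and Dini's theorem show that $h_r$ is continuous on $[r_*,\infty)$ in the sup norm.

### 3.2 The critical exponent

The linearization of (2.4) at $h_r$ is
$$\mathcal T_r=\vartheta\,W'[h_r],\qquad \vartheta=1-e^{-h_r}.$$
It is compact on bounded continuous functions, because $\vartheta$ decays and $P$ smooths. Its non-zero eigenvalues are those of $\sqrt\vartheta\,W'\sqrt\vartheta$, a symmetric Hilbert–Schmidt operator with a strictly positive kernel.

By Jentzsch's theorem, the norm of such an operator is a simple eigenvalue with a positive eigenfunction. Call this eigenvalue $\nu(r)$. It is continuous in $r$. Let $\phi>0$ satisfy $\mathcal T_r\phi=\nu\phi$. Then $\tilde\phi=\phi/\vartheta=W'\phi/\nu$ is a positive, bounded and integrable left eigenfunction. We write $\langle\tilde\phi,f\rangle=\int\tilde\phi f\,d\theta$.

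For $r>r_*$, convexity gives
$$h_*-h_r\ge\mathcal T_r(h_*-h_r)+(r-r_*)\,\vartheta\cosh\theta .$$
Pairing with $\tilde\phi$ and using $h_*\ge h_r$, we obtain $\nu(r)<1$. By the implicit function theorem, $h_r$ and $E(r)$ are analytic for $r>r_*$. If $\nu(r_*)$ were smaller than 1, the same theorem would give solutions below $r_*$. Hence $\nu(r_*)=1$.

Now take $\phi$, $\tilde\phi$ and $\vartheta$ at $r_*$, and write $h=h_*+\tau\phi+k$ with $\langle\tilde\phi,k\rangle=0$. The derivative of $h-F_r(h)$ with respect to $(k,r)$ is
$$(\dot k,\dot r)\mapsto(1-\mathcal T_{r_*})\dot k+\dot r\,\vartheta\cosh\theta .$$
It is invertible, because the range of $1-\mathcal T_{r_*}$ is the annihilator of $\tilde\phi$ and $\langle\tilde\phi,\vartheta\cosh\theta\rangle>0$. So all solutions near $(h_*,r_*)$ lie on one analytic curve parametrized by $\tau$. Expanding to second order gives $k=O(\tau^2)$ and
$$r=r_*+\kappa\tau^2+O(\tau^3),\qquad\kappa=\frac{\big\langle\tilde\phi,\ \vartheta(1-\vartheta)(W'\phi)^2+\vartheta\,W''(\phi,\phi)\big\rangle}{2\,\langle\tilde\phi,\vartheta\cosh\theta\rangle}. \tag{3.5}$$
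The first term in the numerator is strictly positive. The second is non-negative because $W$ is convex. Hence $\kappa>0$, and $\tau$ is a convergent series in $(r-r_*)^{1/2}$.

The energy is analytic in $\tau$, as one sees by inserting $h=F_r(h)$ in its definition. The minimal solution has $\tau\le0$, since $h_r\le h_*$. This proves (1.1), with
$$b=\frac{\mathsf m}{2\pi\sqrt\kappa}\int\phi\cosh\theta\,d\theta>0 .$$
The other sign of $\tau$ gives a second real solution just above $r_*$. Just below $r_*$ the two solutions are complex conjugates.

### 3.3 The $\mathfrak{su}_2$ limit

Critical scales of different equations can be compared by a simple rule. Suppose $h$ solves (2.4) at $r$, and a second functional obeys
$$\widetilde W[h]\le W[h]+\varepsilon\cosh\theta . \tag{3.6}$$
Then $h$ is a supersolution of the second equation at $r+\varepsilon$.

Let $N\ge2K$, and compare the solutions of (2.2) for $N$ and for $\infty$ with the same $h$. Their distance $d_y$ is convex on $1\le y\le N$, with $d_1=0$. At $y=N$ both solutions lie between $0$ and $CMK/N$, by (2.5). Hence $d_K\le Kd_N/N$, and
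$$\|W_N[h]-W_\infty[h]\|_\infty\le CMK^2/N^2. \tag{3.7}$$
By (3.1), (3.4) and $r_*\ge c_s$, the critical value of $M$ is bounded uniformly in $N$. Applying (3.6) in both directions gives
$$|r_*(s,N)-r_*(s,\infty)|\le C_s/N^2 .$$

## 4 Large spin

### 4.1 Arbitrary coupling

Here $K$ is large, and $\Lambda\asymp\log K$ by (2.7). We use only that $W$ is increasing and convex and obeys (2.8).

The particles will turn out to be slow, so they feel an almost constant potential $u=\Lambda M$. For $0<u\le2$, define $\bar r(u)$ as the unique solution of
$$\Lambda\int h_{u,r}\,d\theta=u,\qquad h_{u,r}=\log\big(1+Ke^{u-r\cosh\theta}\big). \tag{4.1}$$
For $r\ge\log K$ and $0\le u\le 2$, the fugacity $z=Ke^{u-r}$ is at most $e^2$, and
$$\int h_{u,r}\,d\theta\asymp\frac z{\sqrt r},\qquad\int h_{u,r}\,d\theta=z\sqrt{\frac{2\pi}r}\,\big[1+O(z+r^{-1})\big].$$
At $r=\log K$ the left side of (4.1) is of order $\sqrt{\log K}$, so $\bar r>\log K$.

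At $r=\bar r$ we have $z=O((\log K)^{-1/2})$. For $\bar r\le2\log K$ this follows from $z\asymp u\sqrt r/\Lambda$, and otherwise $z\le e^2/K$. Taking the logarithm of (4.1) gives, uniformly in $u$,
$$\bar r+\tfrac12\log\bar r=\log\big(\sqrt{2\pi}\,K\Lambda\big)+u-\log u+O\big((\log K)^{-1/2}\big). \tag{4.2}$$
In particular $\bar r$ is smallest at $u=1+o(1)$.

We now compare with the true solution in three steps.

*Upper bound.* For $h=h_{u,\bar r(u)}$, eq. (2.8) gives $W[h]\le u+C_0u^2/\Lambda^2$. So this $h$ is a supersolution, with $\Lambda M=u$, for all
$$r\ge\bar r(u)+C_0u^2/\Lambda^2 . \tag{4.3}$$

*Small solutions.* Let $h$ solve (2.4) with $u=\Lambda M\le2$. Since $h\ge h_{0,r}$, we must have $r>\log K$. Since $0\le W[h]\le3$, we have $h\asymp Ke^{-r\cosh\theta}$, and so $\int\theta^2h\,d\theta\le CM/r$. Then (2.7) and (2.8) give
$$u-CM(\theta^2+r^{-1})\le W[h]\le u+C_0M^2 .$$
The derivative of $\log\log(1+e^x)$ lies between 0 and 1. Therefore
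$$h_{u,r}\big[1-CM(\theta^2+r^{-1})\big]\le h\le h_{u,r}\,e^{C_0M^2}.$$
Integration gives $M=[1+O((\log K)^{-2})]\int h_{u,r}\,d\theta$. For $r\ge\log K$ we also have $-\partial_r\log\int h_{u,r}\,d\theta\ge c$. It follows that
$$r=\bar r(u)+O\big((\log K)^{-2}\big). \tag{4.4}$$

*The minimal solution is small.* The function $u(r)=\Lambda\int h_r\,d\theta$ is finite and convex on $(r_*,\infty)$, hence continuous. By (4.3), $u(r)\le1$ for $r\ge r_1\equiv\bar r(1)+C_0/\Lambda^2$. Suppose $u(r)=2$ for some $r$. Then (4.2) and (4.4) give $r=r_1+1-\log2+o(1)>r_1$, a contradiction. So $u(r)<2$, and (4.4) holds for all $r>r_*$.

Combining the three steps, we find, uniformly in $N$,
$$r_*=\min_{0<u\le2}\bar r(u)+O\big((\log K)^{-2}\big). \tag{4.5}$$
Inserting (4.2) and (2.7) proves (1.2).

At $r=r_*+\xi$, eqs. (4.2) and (4.4) give $u-\log u=1+\xi+o(1)$. Thus $u\to1$ at $\xi=0$, and $u$ decreases with $\xi$. Hence $u\to-\mathcal W(-e^{-1-\xi})$. Finally $E=-\frac{\mathsf m}{2\pi}M[1+O(1/r)]$ with $M=u/\Lambda$, which proves (1.3).

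The Hagedorn temperature therefore vanishes like $\mathsf m/\log s$. The coupling enters (1.2) only through $\ell$, which decreases from $2\log K$ at $N=K$ to $\log K$ at $N=\infty$. In particular
$$r_*(s,2s+1)-r_*(s,\infty)\longrightarrow\log2 .$$

### 4.2 The $\mathfrak{su}_2$ point and the hyperbolic cone

For $N=\infty$ we can compute the term of order $M^2$ in (2.8), together with all higher ones. We first describe the mechanism, and then state the estimate that is proved in appendix C.

Put $x=2\theta/\pi$. A step of the walk has unit variance in both $x$ and $y$, so $\Pi\approx1+\frac12\Delta$ on slowly varying functions. Away from $y=K$, eq. (2.2) becomes the Liouville equation
$$y^2\Delta w=2(1-e^{-w}).$$
It says that the metric $e^{-w}(dx^2+dy^2)/y^2$ has curvature $-1$. On the scale $K$, the massive particles are a point source at $(0,K)$. They produce a cone of angle $2\pi(1+\alpha)$:
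$$w^c=2\log\frac{\sinh(1+\alpha)t}{(1+\alpha)\sinh t},\qquad t=\log\left|\frac{x+i(y+K)}{x+i(y-K)}\right|,\qquad\alpha=\frac M{2\pi^2}. \tag{4.6}$$
The part of $w^c$ that is non-linear in $\alpha$ tends to $2[\alpha-\log(1+\alpha)]$ at the tip.

The precise statement is as follows. For every bounded $h\ge0$ with $\int(1+|\theta|)h\,d\theta\le1$,
$$W[h]=\mathcal K\star h+\alpha-\log(1+\alpha)+O\Big(\frac{\log K+|\theta|}K\Big). \tag{4.7}$$

Dropping the error leaves one integral equation, with the explicit kernel $\mathcal K$ of (A.2) at $N=\infty$:
$$\epsilon=r\cosh\theta-\log K-\mathcal K\star L-\alpha+\log(1+\alpha),\qquad L=\log(1+e^{-\epsilon}),\qquad\alpha=\frac1{2\pi^2}\int L\,d\theta. \tag{4.8}$$
Let $r_c(s)$ be the infimum of the $r$ for which (4.8) has a solution with integrable $L$.

The functional $\mathcal K\star h+\alpha-\log(1+\alpha)$ is increasing and convex and obeys (2.8). So section 4.1 applies to (4.8) as well as to (2.4). For large $K$, the minimal solutions of both equations satisfy the hypothesis of (4.7). We apply (3.6) in both directions, and use (3.7) for finite $N\ge2K$. This gives
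$$|r_*(s,N)-r_c(s)|\le C\Big(\frac{\log K}K+\frac{K^2}{N^2}\Big),\qquad2K\le N\le\infty. \tag{4.9}$$
At the $\mathfrak{su}_2$ point, therefore, (4.8) is exact to all orders in $1/\log s$.

To the same accuracy the kernel is a digamma function,
$$\mathcal K(\theta)=\frac1{2\pi^2}\Big[\log\frac K2-1-\mathrm{Re}\,\psi\Big(\frac12+\frac{i\theta}{2\pi}\Big)\Big]+O\Big(\frac{1+|\theta|}K\Big), \tag{4.10}$$
as we show at the end of appendix C. Up to power corrections, the spin enters (4.8) only through $\log K$.

## 5 Conclusions

We have proved that the TBA of the spin-$s$ theories ends at a square-root branch point for every $s\ge3/2$, at all couplings $\gamma=1/N$ and at the $\mathfrak{su}_2$ point. The special role of $s=1/2$ and $s=1$ has a short explanation. When the magnon states are saturated, the massive particles interact through $\mathcal K^0$, and the integral of this kernel is $s$. The singularity appears when that integral exceeds 1, and convexity then fixes the exponent.

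At large spin we have obtained the critical scale and the free energy. The corrections to (1.2) decay slowly, so this formula is not meant for the small spins tabulated in [7]. Eqs. (4.5) and (4.9) are successively sharper.

Some questions remain. We have not treated non-integer $1/\gamma$ or the attractive regime, and we have not justified the string hypothesis behind (2.1). We do not claim that the rates in (3.7) and (4.9) are optimal. Extending (4.8) to a fixed ratio $s/N$ should require the Liouville equation on a strip with a conical point.

## A Explicit derivation of the kernels

We take $a>0$. The Fourier transform $\hat G_y\equiv\hat G_{yK}$ vanishes at $y=1$ and obeys
$$2\cosh a\,(1+V_y)\hat G_y-\hat G_{y-1}-\hat G_{y+1}=\delta_{yK}\quad(y<N),\qquad\cosh a\,(1+V_N)\hat G_N-\hat G_{N-1}=\delta_{NK}.$$
The same equations with $V=0$ give
$$\hat G^0_{yK}=\frac{\sinh[(y_<-1)a]\,\cosh[(N-y_>)a]}{\sinh a\,\cosh[(N-1)a]}\le C\min(y_<,a^{-1})\,e^{-(y_>-y_<)a}. \tag{A.1}$$
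The case $N=\infty$ is the limit of these formulas.

For $j=3/2$ and $j=2$, eq. (A.1) gives $\int_0^\infty(\hat G^0_{yK})^j\,da\le Cy_<^j/y_>$. The Hausdorff–Young inequality then yields the first two bounds in (2.5). The third follows by integrating (A.1). Setting $y=K$ and multiplying by $\hat p$ gives (2.6), since the ratio of the two hyperbolic cosines is at least $e^{-2sa}$.

With the potential $V$, substitution shows that the homogeneous recurrence is solved by
$$A_y=\cosh ya-\frac{\coth a}y\sinh ya,\qquad B_y=e^{-ya}\Big(1+\frac{\coth a}y\Big).$$
Here $A_1=0$, and $A_{y+1}B_y-A_yB_{y+1}=\sinh a$. The condition at $y=N$ is satisfied by
$$B_y\sinh Na+A_ye^{-Na}=\cosh(N-y)a+\frac{\coth a}y\sinh(N-y)a .$$
Therefore
$$\hat G_{yK}=\frac{A_{y_<}}{\sinh a}\Big(B_{y_>}+\frac{e^{-Na}}{\sinh Na}A_{y_>}\Big),\qquad\hat{\mathcal K}=\frac{A_K}{\sinh2a}\Big(B_K+\frac{e^{-Na}}{\sinh Na}A_K\Big). \tag{A.2}$$

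By (A.1), $0\le\hat{\mathcal K}\le C\min(K,a^{-1})/\cosh a$. So $\int_0^\infty a^2\hat{\mathcal K}\,da\le C$, which gives the second part of (2.7).

The same bound shows that the regions $a<1/K$ and $a>1$ contribute $O(1)$ to $\Lambda=\frac2{\pi^2}\int_0^\infty\hat{\mathcal K}\,da$. In between, (A.2) gives
$$\hat{\mathcal K}=\frac{1+e^{-2(N-K)a}}{4a}\Big[1+O\Big(a+\frac1{Ka}\Big)\Big].$$
The integral over $1/K\le a\le1$ is $\frac14\big[\log K+\log\frac N{N-K+1}\big]+O(1)$. This is the first part of (2.7).

## B Constant solutions and the toy kernel

On constant functions $P$ acts as multiplication by $1/2$. For $\eta\ge0$ let $[y]=\sinh y\eta/\sinh\eta$, and set
$$e^{\tilde L_y/2}=\begin{cases}[y],&y\le K,\\ [K]+y-K,&y\ge K,\end{cases}\qquad e^{h/2}=\frac{[K]-1}{[K-1]} .$$
Using $[y]^2-1=[y-1][y+1]$, one checks that this solves the magnon equations for every $N\ge K$, with $Ke^{W[h]}=[K]$. As $\eta$ runs over $[0,\infty)$, so does $h$.

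We have
$$([K]-1)^2-[K-1]^2=4[K]\sinh^2s\eta ,$$
and hence
$$\frac{e^h-1}{[K]}=\frac{\sinh^2\eta}{\cosh^2s\eta}. \tag{B.1}$$
Since $\cosh\theta\ge1$, the constant $h$ is a supersolution of (2.4) whenever $e^{-r}$ does not exceed (B.1). This is the statement used in section 3.1.

The toy model of [7] replaces $p$ by $\frac12\delta(\theta)$. It is solved by equating (B.1) to $e^{-r\cosh\theta}$. For every $s\ge3/2$ its critical scale is thus the right side of (3.1). This explains why that scale does not depend on $N$, as observed in [7]. For $s=3/2$ and $s=2$ it reproduces their values $\log4$ and $\log8$.

## C Error of the continuum limit

Let $N=\infty$ and $\int(1+|\theta|)h\,d\theta\le1$, so that $\alpha\le1$. Norms refer to $\theta$ at fixed $y$.

**The approximate solution.** The function $t$ in (4.6) is harmonic away from $(0,K)$ and obeys $y^2|\nabla t|^2=\sinh^2t$. Write $w^c=g^c+\rho$, where $g^c=2\alpha(t\coth t-1)$ is the part linear in $\alpha$. Differentiation gives
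$$y^2\Delta g^c=2g^c,\qquad y^2\Delta\rho=2\big(1-e^{-g^c-\rho}-g^c\big). \tag{C.1}$$
The second derivative of $\log(\sinh\beta t/\beta)$ with respect to $\beta\ge1$ lies between $0$ and $\min(1,t^2/3)$. Hence $0\le\rho\le\min(1,t^2)\le t$. In particular $\rho(x,1)\le CK^{-2}$.

We approximate $w_y$ by $g_y+\rho(\cdot,y)$. Here $g_y=G_{yK}\star h$ is the exact linear response, with $g_1=0$. By (C.1), the defect in (2.2) is $D=D^{(1)}+D^{(2)}+D^{(3)}$, where
$$\begin{aligned}D^{(1)}&=\rho+\tfrac12\Delta\rho-\Pi\rho,\\ D^{(2)}&=U_y(g+\rho)-V_yg-y^{-2}\big(1-e^{-g-\rho}-g\big),\\ D^{(3)}&=y^{-2}\big(e^{-g^c-\rho}+g^c-e^{-g-\rho}-g\big).\end{aligned}$$
At $y=2$ we let $\Pi$ include the boundary values at $y=1$.

The error $e=w-g-\rho$ is bounded. Since $U$ is increasing, it obeys $|e|\le\Pi|e|+|D|$, with $|e_1|\le CK^{-2}$. The walk reaches $y=1$ with probability one, so iteration gives
$$\|Pe_K\|_\infty\le CK^{-2}+\sum_{y\ge2}\|G^0_{yK}\|_2\,\|D_y\|_2 . \tag{C.2}$$
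We bound the three contributions in turn.

**First term.** In the variable $\sigma=e^{-2t}=1-4Ky/[x^2+(y+K)^2]$,
$$\rho=2\alpha-2\log(1+\alpha)+2\log\frac{1-\sigma^{1+\alpha}}{1-\sigma}+\frac{2\alpha\sigma\log\sigma}{1-\sigma}. \tag{C.3}$$
This is smooth for $0<\sigma\le1$, and $|\partial_\sigma^j\rho|\le C\sigma^{1-j}(1+|\log\sigma|)$ for $j=1,2,3$.

In the coordinates $(x/K,y/K)$, the function $\rho$ is independent of $K$. Let $d$ be the distance to the tip in these coordinates. For $d\le1$, the first, second and third derivatives of $\rho$ are bounded by $C$, $C(1+|\log d|)$ and $C(1+|\log d|)/d$. For $d\ge1$, the $j$-th derivatives are $O(d^{-1-j})$. Restoring $K$ and writing $\zeta=|y/K-1|$, we get
$$|\nabla\rho|\le\frac CK,\qquad\|\nabla^2\rho\|_2\le\frac C{K^{3/2}},\qquad\|\nabla^3\rho\|_2\le\frac C{K^{5/2}}\min(\zeta^{-2/3},\zeta^{-2}). \tag{C.4}$$

The steps of the walk are centered, have unit covariance in $(x,y)$, and have finite moments. By Taylor's formula and Minkowski's inequality, $\|D^{(1)}_y\|_2$ is therefore at most $C\sup_{|y'-y|\le1}\|\nabla^j\rho(\cdot,y')\|_2$, for both $j=2$ and $j=3$. We use $j=2$ when $|y-K|\le2$, and $j=3$ otherwise.

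The last function in (C.4) is integrable in $\zeta$, so $\sum_y\|D^{(1)}_y\|_2\le CK^{-3/2}$. Since $\|G^0_{yK}\|_2\le C\sqrt K$, the contribution to (C.2) is $O(1/K)$.

**Second term.** Expanding the logarithm in $U_y$ gives $|D^{(2)}|\le Cy^{-4}(g+\rho)$. The Fourier transform of $t$ is proportional to $e^{-y_>a}\sinh(y_<a)/a$, so it obeys the bound (A.1). Hence $\|g+\rho\|_2\le Cy_</y_>^{1/2}$. The contribution to (C.2) is at most $C\sum_yy^{-4}y_<^2/y_>=O(1/K)$.

**Third term.** Here $|D^{(3)}|\le y^{-2}|g-g^c|$. The function $g^c$ solves
$$(-\Delta+2y^{-2})g^c=4\pi\alpha\,\delta(x)\delta(y-K),$$
and it vanishes at $y=0$ and at infinity. Therefore
$$\hat g^c=M\hat G^c,\qquad \hat G^c=A^c_{y_<}B^c_{y_>}/a ,$$
where $A^c$ and $B^c$ are $A$ and $B$ with $\coth a$ replaced by $1/a$.

Put $k=\min(y_<a,1)$ and use $0\le\coth a-1/a\le\min(a,1)$. This gives
$$|A^c_{y_<}|\le Ck^2e^{y_<a},\qquad|A_{y_<}-A^c_{y_<}|\le Ck\,e^{y_<a}\,\frac{\min(a,1)}{y_<},$$
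$$B_{y_>}\le Ck^{-1}e^{-y_>a},\qquad|B_{y_>}-B^c_{y_>}|\le e^{-y_>a}\,\frac{\min(a,1)}{y_<}.$$
Consequently
$$|A_{y_<}B_{y_>}-A^c_{y_<}B^c_{y_>}|\le C\,\frac{\min(a,1)}{y_<}\,e^{-|y-K|a}. \tag{C.5}$$

We also have $|1/\sinh a-1/a|\le\min(1,1/a)$ and $|\hat h-M|\le C\min(a,1)$. Together with (A.1), these give
$$|\hat g-\hat g^c|\le C\min(1,1/a)\,e^{-|y-K|a}.$$
By Plancherel's theorem, $\|g-g^c\|_2\le C(1+|y-K|)^{-1/2}$. The contribution to (C.2) is at most
$$C\sum_y\frac{y_<}{y^2\,y_>^{1/2}\,(1+|y-K|)^{1/2}}=O\Big(\frac{\log K}K\Big).$$

**Conclusion.** We have shown that $W[h]=\mathcal K\star h+P\rho(\cdot,K)+O(\log K/K)$. By (C.3) and the gradient bound in (C.4),
$$P\rho(\cdot,K)=\alpha-\log(1+\alpha)+O\big((1+|\theta|)/K\big).$$
This proves (4.7).

**The digamma kernel.** At $y=K$, eqs. (A.2) and (C.5) show that $\hat{\mathcal K}$ differs from $(a/\sinh2a)\,\hat G^c$ by $O(1/K)$ in $L^1$. The factor $2a/\sinh2a$ is the transform of $\frac14\mathrm{sech}^2(\theta/2)$. On the line $y=K$,
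$$\pi^2G^c=t\coth t-1=\log\frac{\pi K}{|\theta|}-1+O\Big(\frac{|\theta|}K\Big).$$
Eq. (4.10) then follows from the standard integral
$$\int\frac{\log|\theta-\theta'|}{4\cosh^2(\theta'/2)}\,d\theta'=\log2\pi+\mathrm{Re}\,\psi\Big(\frac12+\frac{i\theta}{2\pi}\Big).$$
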